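\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Cent{{\rm Cent}}
\def\No{{\rm N}}
\def\GL{{\rm GL}}
\def\hd{{\rm hd}}
\def\pr{{\rm pr}}
\def\dist{{\rm dist}}

\begin{document}

\title[Continuous orbit equivalence classes and centralizers]{On the continuous orbit equivalence class of a minimal Cantor system and its centralizer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Boyle's theorem on continuous orbit equivalence to groups of higher dimension. Over a minimal Cantor system, a continuous cocycle between two Poincar\'e duality groups of the same dimension is either recurrent or a quasi-isometry along every orbit. For torsion-free nilpotent groups of the same dimension and growth, the degree of the cocycle decides which case occurs, and the cocycles of degree one yield exactly the continuous orbit equivalence class. In particular, the class of a free minimal $\Z^d$-action is described by the factorizations of the fundamental class in its cohomology ring.
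It also follows that two Poincar\'e duality groups of the same dimension are quasi-isometric as soon as there is an injective Lipschitz map from one to the other.
Finally, for $d\geq2$, a single class can realize any countable family of countable residually finite groups as centralizers modulo $\Z^d$, and equivalent Toeplitz subshifts need not have commensurable centralizers or normalizers.
\end{abstract}

\maketitle

\section{Introduction}

Two free actions on the Cantor set are \textit{continuously orbit equivalent} (COE) if some homeomorphism matches their orbits and the resulting changes of time are continuous. For minimal actions, this amounts to an isomorphism of the topological full groups \cite{Med}. For actions of $\Z$ the relation is understood thanks to a theorem of Boyle: the class of a minimal homeomorphism $T$ contains only $T$ and $T^{-1}$, up to conjugacy (see \cite{BT}). This fails already for $\Z^2$. In their recent work \cite{GP}, G\'omez and Petite point out that no characterization of the COE class is available, and they ask how much the centralizer and the normalizer of a system can vary inside one class. We solve the first problem for torsion-free nilpotent groups, and we study the second for $\Z^d$.

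Both problems have mainly been considered for odometers. Their classes were described by Cortez and Medynets \cite{CM} and, for $\Z^d$, in \cite{GPS,MS}. It is shown in \cite{GP} that COE $\Z^d$-odometers have commensurable centralizers and commensurable normalizers, and Toeplitz subshifts are proposed there as the next family to examine. For general $\Z^d$-actions, the closest results concern real time changes of the suspension. Madden and Markley \cite{MM} gave an integration test for the invertibility of an $\R^d$-valued cocycle. Julien and Sadun \cite{JS} parametrized the homeomorphisms of a \textit{uniquely ergodic} tiling space by the cohomology classes whose mean is an invertible matrix. Unique ergodicity makes a cocycle uniformly close to one linear map at large scale. We assume only minimality, so no such approximation is at hand.

Our first result is a dichotomy (Theorem~\ref{theo:dichotomy}). Let $G$ and $H$ be Poincar\'e duality groups of dimension $d$, for instance fundamental groups of closed aspherical $d$-manifolds. Let $c\colon G\times X\to H$ be a continuous cocycle over a minimal Cantor system. Then either $c$ is topologically recurrent, or all the maps $c(\cdot,x)\colon G\to H$ are quasi-isometries. In the second case $c$ defines a minimal $H$-system $X_c$.

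To tell the two cases apart we use the \textit{degree} of $c$. This is the class, in the group of coinvariants $C(X,\Z)_G$, of an explicit function $J_c$ that plays the role of a Jacobian. Suppose that $G$ and $H$ are torsion-free nilpotent groups with the same dimension and the same degree of growth; both equalities are necessary for a COE to exist. We prove that $c$ is recurrent exactly when $J_c$ has zero integral for some invariant measure (Theorem~\ref{theo:recurrence}). For $\Z$, this is the topological form of Atkinson's theorem \cite{At,LM}. We then obtain the characterization (Theorem~\ref{theo:COE}): up to conjugacy, the free $H$-systems COE to a free minimal $G$-system $X$ are precisely the systems
\[ X_c\quad\text{with}\quad \deg c=\pm[1]. \]
For $\Z^d$, the condition reads $[c_1]\smile\dots\smile[c_d]=\pm[1]$ in the cohomology ring of the action (Corollary~\ref{coro:Zd}). The case $d=1$ is Boyle's theorem.

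The dichotomy has a consequence in coarse geometry. A map between finitely generated groups is \textit{regular} if it is Lipschitz and its fibers have bounded cardinality \cite{BST}. Such a map may fold its domain at every scale. Nevertheless, if a group of finite homological dimension at least $d$ maps regularly to a Poincar\'e duality group of dimension $d$, then the two groups are quasi-isometric (Corollary~\ref{coro:regular}). For subgroups this goes back to Strebel \cite{St}, and coarse embeddings were treated by Li \cite{Li}. For regular maps to the hyperbolic plane, a statement of this kind was recently proved by Mackay, MacManus and Spriano \cite[Theorem 4.1]{MMS}.

We then turn to centralizers. The rigidity found in \cite{GP} for $\Z^d$-odometers holds for every free minimal $\Z^d$-system whose first cohomology group has rank $d$ (Proposition~\ref{prop:rank}). In general it fails completely. For $d\geq2$ and any sequence $(\Gamma_i)$ of countable residually finite groups, one COE class contains systems with centralizers $\Z^d\times\Gamma_i$ for all $i$ (Theorem~\ref{theo:flexible}). It also fails for two Toeplitz subshifts over the same odometer (Theorem~\ref{theo:Toeplitz}).

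The idea of comparing the homology of two groups through a space on which both act is due to Shalom and Sauer \cite{Sh,Sa}; see also \cite{Li}. In those works both actions have fundamental domains. Here the orbit space of one action need not even be Hausdorff at the outset, and the main point is to deduce from duality and minimality that it is compact and Hausdorff. Our results have two limitations. The degree criterion is proved only for nilpotent groups (see Remark~\ref{rem:surface}), and we do not claim that the systems of Theorem~\ref{theo:flexible} are subshifts.

Section~\ref{sec:prelim} fixes the notation on cocycles and homology, and defines the degree. The dichotomy and its geometric consequences are proved in Section~\ref{sec:dichotomy}. Section~\ref{sec:nilpotent} deals with nilpotent groups, and Section~\ref{sec:applications} with centralizers and normalizers.

\section{Preliminaries}\label{sec:prelim}

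\subsection{Dynamical systems and cocycles}
A finitely generated group $G$ is always given a finite symmetric generating set $S_G$, the word length $|\cdot|$, and the distance $\dist(g,g')=|g'g^{-1}|$. A \textit{system} $(X,\alpha,G)$ is an action of such a group by homeomorphisms of a non-empty, zero-dimensional, compact metrizable space. We usually write $gx$ for $\alpha^g(x)$. The centralizer and the normalizer of $\alpha(G)$ among the homeomorphisms of $X$ are denoted $\Cent(X,\alpha)$ and $\No(X,\alpha)$, and the elements of the first are called \textit{automorphisms}. For a free $\Z^d$-system, the quotient of these two groups embeds in $\GL_d(\Z)$. Two groups are \textit{commensurable} if they have isomorphic subgroups of finite index. A \textit{Toeplitz subshift} is a minimal expansive system that is an almost $1$-$1$ extension of an odometer. Each of its automorphisms induces a translation of the odometer and is determined by it \cite[Section 2]{GP}.

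A \textit{cocycle} with values in a finitely generated group $H$ is a continuous map $c\colon G\times X\to H$ such that $c(gg',x)=c(g,g'x)c(g',x)$. The maps $c(\cdot,x)$ are then uniformly Lipschitz. The cocycles \textit{cohomologous} to $c$ are those of the form $b(gx)^{-1}c(g,x)b(x)$, with $b\colon X\to H$ continuous. We call $c$ an \textit{orbit cocycle} if every map $c(\cdot,x)$ is bijective. We call it \textit{recurrent} if, for every non-empty open set $U\subseteq X$, there are $g\neq1$ and $x\in U$ with $gx\in U$ and $c(g,x)=1$.

The group $G\times H$ acts on $\Omega_c=X\times H$ by
\[ (g,h)(x,k)=(gx,\,c(g,x)\,k\,h^{-1}). \]
Let $\pr\colon\Omega_c\to X$ be the projection, and let $X_c=\Omega_c/G$ with its action of $H$. Replacing $c$ by a cohomologous cocycle changes $\Omega_c$ by an equivariant homeomorphism commuting with $\pr$. Observe that
\begin{equation}\label{eq:section}
(g,c(g,x))\,(x,1)=(gx,1).
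\end{equation}
If $X$ is minimal, all the $(G\times H)$-orbits are dense. In that case,
\begin{equation}\label{eq:minimal}
\text{a $(G\times H)$-invariant subset of $\Omega_c$ with non-empty interior equals $\Omega_c$.}
\end{equation}

Two free systems $(X,\alpha,G)$ and $(Y,\beta,H)$ are COE if there are a homeomorphism $\Phi\colon X\to Y$ and an orbit cocycle $c$ with $\Phi(gx)=c(g,x)\Phi(x)$. The inverse cocycle is automatically continuous, since $c$ is locally constant.

\begin{lemma}\label{lemma:orbitcocycle}
Up to conjugacy, the free $H$-systems COE to a free system $(X,\alpha,G)$ are the systems $X_c$, where $c\colon G\times X\to H$ is an orbit cocycle.
\end{lemma}
\begin{proof}
If $c$ is an orbit cocycle, the $G$-translates of $X\times\{1\}$ partition $\Omega_c$. So $\Phi_c(x)=G(x,1)$ is a homeomorphism from $X$ to $X_c$, and \eqref{eq:section} gives $\Phi_c(gx)=c(g,x)\Phi_c(x)$. In particular $X_c$ is free. If $\Phi\colon X\to Y$ is any COE with cocycle $c$, then $\Phi\circ\Phi_c^{-1}$ is a conjugacy.
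\end{proof}

\subsection{Homology and duality}
We refer to \cite[Chapters III, VII and VIII]{Br} for the following facts. The group of coinvariants of a $G$-module $M$ is written $M_G$, and $[\varphi]$ denotes the class of $\varphi\in M$. The \textit{homological dimension} $\hd(G)$ is the supremum of the $n$ such that $H_n(G;M)\neq0$ for some $M$. If it is finite, $G$ is torsion-free.

A module is \textit{$G$-acyclic} if $H_q(G;M)=0$ for $q>0$. This holds for \textit{induced} modules, that is, those of the form $\bigoplus_{g\in G}gM_0$. It is preserved by extensions and by increasing unions. If a $(G\times H)$-module $M$ is $G$-acyclic, the Hochschild--Serre spectral sequence shows that the natural map is an isomorphism
\begin{equation}\label{eq:HS}
H_*(G\times H;M)\xrightarrow{\ \sim\ }H_*(H;M_G).
\end{equation}

A \textit{Poincar\'e duality group of dimension $d$}, or ${\rm PD}_d$ group, is a group $H$ of type FP such that $H^q(H;\Z H)$ is infinite cyclic for $q=d$ and zero otherwise. It is finitely generated and $\hd(H)=d$. Moreover, there is a character $\epsilon\colon H\to\{\pm1\}$ such that, for every module $N$,
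\begin{equation}\label{eq:PD}
H_d(H;N)\cong\{v\in N: hv=\epsilon(h)v\text{ for all }h\in H\}.
\end{equation}
The group is \textit{orientable} if $\epsilon$ is trivial. In that case \eqref{eq:PD} associates to an invariant vector $v$ the class of $z_H\otimes v$, where $z_H$ is a cycle generating $H_d(H;\Z)\cong\Z$.

A finitely generated torsion-free nilpotent group is an orientable ${\rm PD}_d$ group, $d$ being its Hirsch length. Its ball of radius $r\geq1$ has cardinality comparable to $r^\kappa$, for an integer $\kappa$ called its \textit{degree of growth} \cite{Ba}.

For a zero-dimensional locally compact space $W$ and an abelian group $A$, let $C_c(W,A)$ be the group of locally constant functions with compact support. If a group $\Gamma$ acts on $W$, the bar complex computing $H_*(\Gamma;C_c(W,\Z))$ is $C_c(\Gamma^n\times W,\Z)$, $n\geq0$. Its boundary is the alternating sum of the push-forwards by the face maps. Applied to $(\gamma_1,\dots,\gamma_n,w)$, these delete $\gamma_1$, multiply two consecutive $\gamma_i$, or replace $(\gamma_n,w)$ by $\gamma_nw$.

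\subsection{The degree of a cocycle}
Let $G$ and $H$ be orientable ${\rm PD}_d$ groups. Fix cycles $z_G$ and $z_H$ as above, seen as finitely supported integer functions on $G^d$ and $H^d$. Fix also a group cocycle $v_H\colon H^d\to\Z$ whose value on $z_H$ is $1$. Given a cocycle $c\colon G\times X\to H$ and $\mathbf g=(g_1,\dots,g_n)\in G^n$, put
\[ c(\mathbf g,x)=\big(c(g_i,\,g_{i+1}\cdots g_nx)\big)_{1\leq i\leq n}\in H^n. \]
The \textit{Jacobian} and the \textit{degree} of $c$ are
\[ J_c(x)=\sum_{\mathbf g\in G^d}z_G(\mathbf g)\,v_H(c(\mathbf g,x)),\qquad \deg c=[J_c]\in C(X,\Z)_G. \]
When $X$ is a point, this is the usual degree of a homomorphism. For $G=H=\Z^d$ and $c=(c_1,\dots,c_d)$, the standard choices of $z_G$ and $v_H$ give
\begin{equation}\label{eq:Jacobian}
J_c(x)=\sum_{\sigma\in{\rm Sym}(d)}{\rm sgn}(\sigma)\prod_{i=1}^d c_i\big(e_{\sigma(i)},\,\alpha^{e_{\sigma(i+1)}+\dots+e_{\sigma(d)}}x\big).
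\end{equation}
Write $H^*(X,\alpha)=H^*(\Z^d;C(X,\Z))$ and identify $H^d(X,\alpha)$ with the coinvariants. Then \eqref{eq:Jacobian} represents the cup product $[c_1]\smile\dots\smile[c_d]$, up to a sign depending only on $d$.

\section{Recurrence and quasi-isometries}\label{sec:dichotomy}

The aim of this section is the following result. It applies in particular when $G$ and $H$ are both ${\rm PD}_d$ groups. No freeness is assumed, and no invariant measure is needed.

\begin{theorem}\label{theo:dichotomy}
Let $H$ be a ${\rm PD}_d$ group and $G$ a finitely generated group with $d\leq\hd(G)<\infty$. Let $(X,\alpha,G)$ be a minimal system and $c\colon G\times X\to H$ a cocycle. The following are equivalent.
\begin{enumerate}
\item The cocycle $c$ is not recurrent.
\item The fibers of the maps $c(\cdot,x)$, $x\in X$, have uniformly bounded cardinality.
\item The maps $c(\cdot,x)$ are quasi-isometries, with constants independent of $x$.
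\item There is a compact open set $D\subseteq\Omega_c$ whose translates $gD$, $g\in G$, partition $\Omega_c$.
\end{enumerate}
If they hold, then $\hd(G)=d$.
\end{theorem}

Write $\Omega=\Omega_c$. A set $W\subseteq\Omega$ is \textit{wandering} if $gW\cap W=\emptyset$ for all $g\in G\setminus\{1\}$. Suppose that $c$ is not recurrent. Then $U\times\{1\}$ is wandering for some non-empty clopen set $U$. Its translates under $G\times H$ are wandering too, so by \eqref{eq:minimal} the space $\Omega$ is covered by countably many compact open wandering sets.

Let $A$ be a $G$-module, with $H$ acting trivially, and let $M=C_c(\Omega,A)$ with the diagonal action of $G\times H$. For $\varphi\in M$, consider the function
\[ \Sigma\varphi(\omega)=\sum_{g\in G}g\cdot\varphi(g^{-1}\omega),\qquad\omega\in\Omega. \]
The sum is finite, because finitely many wandering sets cover the support of $\varphi$. The function $\Sigma\varphi$ depends only on $[\varphi]\in M_G$. At this stage it need not be continuous.

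\begin{lemma}\label{lemma:acyclic}
If $c$ is not recurrent, then $M$ is $G$-acyclic, and $\Sigma\varphi=0$ implies $[\varphi]=0$ in $M_G$.
\end{lemma}
\begin{proof}
Let $W_1,W_2,\dots$ be compact open wandering sets covering $\Omega$. Set $\Omega_n=G(W_1\cup\dots\cup W_n)$ and $M_n=C_c(\Omega_n,A)$, with $\Omega_0=\emptyset$. Then $M$ is the increasing union of the $G$-modules $M_n$. Since $\Omega_{n-1}$ is open in the zero-dimensional space $\Omega_n$, restriction gives an exact sequence
\[ 0\to M_{n-1}\to M_n\to Q_n\to0,\qquad Q_n=C_c(\Omega_n\setminus\Omega_{n-1},A). \]
The space $\Omega_n\setminus\Omega_{n-1}$ is the disjoint union of the relatively open sets $g(W_n\setminus\Omega_{n-1})$. Hence $Q_n$ is induced, and $M$ is $G$-acyclic.

We prove the second assertion for $\varphi\in M_n$ by induction on $n$. Summation along orbits identifies $(Q_n)_G$ with $C_c(W_n\setminus\Omega_{n-1},A)$. So, if $\Sigma\varphi=0$, the image of $\varphi$ in $(Q_n)_G$ vanishes. Taking coinvariants is right exact, hence $[\varphi]=[\varphi']$ for some $\varphi'\in M_{n-1}$. As $\Sigma\varphi'=\Sigma\varphi=0$, the induction hypothesis applies.
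\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dichotomy}]
The main implication is $(1)\Rightarrow(4)$. We divide it into three steps.

\textit{Step 1: an invariant class.} Let $n=\hd(G)$, and choose $A$ with $H_n(G;A)\neq0$. The inclusion of the constant functions in $C(X,A)$ is injective on $H_n$, because $H_{n+1}(G;\cdot)$ vanishes. Thus $H_n(G;C(X,A))\neq0$. As an $H$-module, $M=C_c(X\times H,A)$ is induced, with coinvariants $C(X,A)$. By Lemma~\ref{lemma:acyclic}, we may apply \eqref{eq:HS} to both factors:
\begin{equation}\label{eq:twoways}
H_n(G;C(X,A))\cong H_n(G\times H;M)\cong H_n(H;M_G).
\end{equation}
It follows that $n\leq d$, so $n=d$. By \eqref{eq:PD}, there is $\varphi\in M$ whose class in $M_G$ is non-zero and $H$-invariant up to sign. Therefore the set
\[ E=\{\omega\in\Omega:\Sigma\varphi(\omega)\neq0\} \]
is $(G\times H)$-invariant, and it is non-empty by Lemma~\ref{lemma:acyclic}.

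\textit{Step 2: $\Omega/G$ is compact.} Write $\varphi=\sum_{i=1}^ra_i1_{W_i}$, with $a_i\in A$ and $W_i$ compact, open and wandering. Let $U_i=GW_i$. These sets are open, so
\[ O=\Omega\setminus(\partial U_1\cup\dots\cup\partial U_r) \]
is open and dense. The function $\Sigma(a_i1_{W_i})$ is locally constant on $U_i$ and vanishes elsewhere. Hence $\Sigma\varphi$ is locally constant on $O$, and one of the invariant sets $E$ and $\Omega\setminus E$ has non-empty interior. Since $E\neq\emptyset$, we deduce from \eqref{eq:minimal} that $E=\Omega$. In particular,
\[ \Omega=U_1\cup\dots\cup U_r. \]

\textit{Step 3: $\Omega/G$ is Hausdorff.} Call $\omega$ \textit{separated} if, for every $\omega'\notin G\omega$, the points $\omega$ and $\omega'$ have disjoint $G$-invariant open neighborhoods. The set of separated points is $(G\times H)$-invariant. We check that it contains $O$.

Let $\omega\in O$ and $\omega'\notin G\omega$, and choose $i$ with $\omega'\in U_i$. If $\omega\notin\overline{U_i}$, use the neighborhoods $\Omega\setminus\overline{U_i}$ and $U_i$. Otherwise $\omega\in U_i$, since $\omega\notin\partial U_i$. The two orbits then meet $W_i$ at distinct points. Take disjoint open neighborhoods of these points inside $W_i$. Their $G$-saturations are disjoint, because $W_i$ is wandering.

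By \eqref{eq:minimal} every point is separated, so $\Omega/G$ is Hausdorff. The image of the compact set $W_i$ in $\Omega/G$ is therefore closed, and each $U_i$ is clopen. The set $D=\bigcup_i\big(W_i\setminus\bigcup_{j<i}U_j\big)$ satisfies (4).

\smallskip
$(4)\Rightarrow(3)$. Let $B_R$ be the ball of radius $R$ about $1$ in $H$. The compact set $X\times B_R$ is contained in $FD$ for some finite $F\subseteq G$. If $|c(g,x)|\leq R$, then $(x,1)$ and $g(x,1)$ both lie in this set, so $g\in FF^{-1}$. Since $c(g',x)c(g,x)^{-1}=c(g'g^{-1},gx)$, the maps $c(\cdot,x)$ are uniformly proper. Now take $R$ with $D\subseteq X\times B_R$. The orbit of $(x,h^{-1})$ meets $D$, so $|c(g,x)h^{-1}|\leq R$ for some $g$. Thus the maps $c(\cdot,x)$ have $R$-dense images. They are uniform coarse equivalences between finitely generated groups, hence uniform quasi-isometries.

\smallskip
The implication $(3)\Rightarrow(2)$ is immediate.

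\smallskip
$(2)\Rightarrow(1)$. Choose $x$ for which $F_x=\{g:c(g,x)=1\}$ has maximal cardinality. By continuity and maximality, $F_y=F_x$ for all $y$ near $x$. No $g\in F_x\setminus\{1\}$ fixes $x$: otherwise $F_x$ would contain all the powers of $g$, whereas $G$ is torsion-free. So a small neighborhood $U$ of $x$ satisfies $gU\cap U=\emptyset$ for all these $g$, and $c$ is not recurrent.
\end{proof}

\begin{corollary}\label{coro:regular}
Let $H$ be a ${\rm PD}_d$ group and $G$ a finitely generated group of finite homological dimension. If there is a regular map from $G$ to $H$, then either $\hd(G)<d$ or $G$ is quasi-isometric to $H$.
\end{corollary}
\begin{proof}
Consider the space of $L$-Lipschitz maps $f\colon G\to H$ with $f(1)=1$ whose fibers have at most $N$ elements. For pointwise convergence it is compact, metrizable and zero-dimensional, and it is non-empty for suitable $L$ and $N$. The group $G$ acts on it by $(gf)(g')=f(g'g)f(g)^{-1}$, and $c(g,f)=f(g)$ is a cocycle. If $\hd(G)\geq d$, apply $(2)\Rightarrow(3)$ to a minimal subset.
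\end{proof}

For example, there is a regular map between two contractible Thurston geometries only if they are quasi-isometric. So there is none from $\R^3$ to Nil, and none from $\mathbb H^2\times\R$ to Sol. The separation profiles computed in \cite{HMT} do not exclude these maps.

The next corollary concerns speedups. For bounded speedups of $\Z$-actions, see \cite{AAO}.

\begin{corollary}\label{coro:speedup}
Let $G$ and $H$ be ${\rm PD}_d$ groups and $(X,\beta,H)$ a free minimal system. Suppose that $G$ acts freely on $X$ by elements of the topological full group of $\beta$. Then each $H$-orbit is the union of a bounded number of $G$-orbits.
\end{corollary}
\begin{proof}
By assumption $gx=c(g,x)x$ for a cocycle $c$, and the maps $c(\cdot,x)$ are injective. Let $X_0$ be a $G$-minimal subset. By Theorem~\ref{theo:dichotomy}, there is a ball $B\subseteq H$ about $1$ such that $Hx=B\cdot Gx$ for all $x\in X_0$. Then $BX_0$ is closed and dense, so $X_0$ has non-empty interior. Being minimal, it is open. The complement of the union of all $G$-minimal subsets is thus closed and invariant, hence empty. By compactness there are finitely many such subsets, and one ball $B$ serves for all. Every $G$-orbit in $Hx$ meets $Bx$.
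\end{proof}

\section{COE classes for nilpotent groups}\label{sec:nilpotent}

We first relate the degree to the invariant class used in the previous proof. For $\varphi\in C_c(\Omega_c,\Z)$, let $\pr_*\varphi(x)=\sum_{h\in H}\varphi(x,h)$.

\begin{lemma}\label{lemma:degree}
Let $G$ and $H$ be orientable ${\rm PD}_d$ groups, $c\colon G\times X\to H$ a cocycle over a minimal system, and $M=C_c(\Omega_c,\Z)$.
\begin{enumerate}
\item There is $\varphi\in M$ whose class in $M_G$ is $H$-invariant and such that $\deg c=[\pr_*\varphi]$.
\item If $D$ is as in Theorem~\ref{theo:dichotomy}(4), then $\deg c=\pm[\pr_*1_D]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the cocycle identity and \eqref{eq:section}, the maps
\[ \iota\colon G^n\times X\to(G\times H)^n\times\Omega_c,\qquad \iota(\mathbf g,x)=\big(\mathbf g,\,c(\mathbf g,x),\,(x,1)\big) \]
commute with the face maps. So $\iota_*(z_G\otimes1)$ defines a class $\nu\in H_d(G\times H;M)$. Its image in $H_d(H;M_G)$ is represented by the cycle
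\[ \sum_{\mathbf g\in G^d}\ \sum_{\mathbf h\in H^d}z_G(\mathbf g)\ \mathbf h\otimes\big[1_{\{x\,:\,c(\mathbf g,x)=\mathbf h\}\times\{1\}}\big]. \]
By \eqref{eq:PD}, this cycle is homologous to $z_H\otimes[\varphi]$ for an $H$-invariant class $[\varphi]$. Push both cycles by the coefficient map $\pr_*\colon M_G\to C(X,\Z)_G$, whose target is a trivial $H$-module, and evaluate $v_H$ on them. The first gives $[J_c]$ and the second gives $[\pr_*\varphi]$.

(2) We have the isomorphisms \eqref{eq:twoways} with $A=\Z$ and $n=d$. The first one sends $\nu$ to the class of $z_G\otimes1$. This is a generator, by \eqref{eq:PD} and minimality. Hence $[\varphi]$ generates the $H$-invariant elements of $M_G$. Now $\Sigma$ identifies $M_G$ with $C(X_c,\Z)$ and sends $[1_D]$ to the constant $1$. Since $X_c$ is minimal, $[\varphi]=\pm[1_D]$.
\end{proof}

For the rest of this section, $G$ and $H$ are \textit{infinite, finitely generated, torsion-free nilpotent groups with the same Hirsch length $d$ and the same degree of growth $\kappa$}. This is no restriction for the study of COE between torsion-free nilpotent groups. Indeed, a COE provides bi-Lipschitz bijections between the acting groups, and both numbers are quasi-isometry invariants.

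The estimate in the next proof is a discrete analogue of the multiplicity bound for maps of bounded length distortion \cite{MV}.

\begin{theorem}\label{theo:recurrence}
Let $(X,\alpha,G)$ be a minimal system. A cocycle $c\colon G\times X\to H$ is recurrent if and only if $\int J_c\,d\mu=0$ for some invariant probability measure $\mu$.
\end{theorem}
\begin{proof}
If $c$ is not recurrent, then $\int J_c\,d\mu=\pm\int\pr_*1_D\,d\mu$ by Theorem~\ref{theo:dichotomy} and Lemma~\ref{lemma:degree}. This is non-zero, since $\mu$ has full support.

Conversely, suppose that none of these integrals vanishes. By convexity they all have the same sign. Take $\varphi$ as in Lemma~\ref{lemma:degree}(1), and change its sign if needed so that $\pr_*\varphi$ has positive integrals. There is a finite set $F\subseteq G$ such that $\sum_{g\in F}\pr_*\varphi(gx)>0$ for all $x$. Otherwise, empirical measures along a F{\o}lner sequence would accumulate on an invariant measure giving a non-positive integral. Replace $\varphi$ by $\sum_{g\in F}\varphi\circ g$. Then $\pr_*\varphi\geq1$ everywhere, and $[\varphi]$ is still $H$-invariant. So there are $\psi_{s,t}\in C_c(\Omega_c,\Z)$ such that
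\[ \varphi\circ s-\varphi=\sum_{t\in S_G}(\psi_{s,t}\circ t-\psi_{s,t}),\qquad s\in S_H. \]

Fix $x\in X$ and $0<\varepsilon\leq1$. The positive constants $C,C_1,\dots,C_4$ and $\delta$ below depend on neither. Put $f=c(\cdot,x)$ and
\[ m(g,h)=\varphi\big((g,h)(x,1)\big),\qquad b_{s,t}(g,h)=\psi_{s,t}\big((g,h)(x,1)\big). \]
Since $(g,h)(x,1)=(gx,f(g)h^{-1})$, these functions are bounded by $C$ and vanish when $\dist(f(g),h)>C$. Moreover,
\begin{gather}
\sum_hm(g,h)=\pr_*\varphi(gx)\geq1,\label{eq:rows}\\
m(g,sh)-m(g,h)=\sum_{t\in S_G}\big(b_{s,t}(tg,h)-b_{s,t}(g,h)\big).\label{eq:columns}
\end{gather}
Define
\[ \eta(g)=e^{-\varepsilon|g|},\qquad u(h)=\sum_g\eta(g)\,m(g,h),\qquad N=\max_{h\in H}\sum_{g\in f^{-1}(h)}\eta(g). \]
As $\eta$ is summable, the maximum is attained at some $h_0$. We bound $N$ by means of three estimates on $u$.

First, the growth of $G$ gives
\begin{equation}\label{eq:mass}
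\sum_h|u(h)|\leq C_1\varepsilon^{-\kappa}.
\end{equation}

Second, $|\eta(t^{-1}g)-\eta(g)|\leq2\varepsilon\eta(g)$ for $t\in S_G$. Summing \eqref{eq:columns} by parts, we obtain for $s\in S_H$
\begin{equation}\label{eq:gradient}
|u(sh)-u(h)|=\Big|\sum_{t,g}\big(\eta(t^{-1}g)-\eta(g)\big)b_{s,t}(g,h)\Big|\leq C_2\,\varepsilon N.
\end{equation}

Third, let $w(h)=e^{-\delta\,\dist(h,h_0)}$. Whenever $m(g,h)\neq0$, we have $|w(h)-w(f(g))|\leq(e^{C\delta}-1)\,w(f(g))$. For $\delta$ small enough, \eqref{eq:rows} then yields $\sum_hm(g,h)w(h)\geq\frac12w(f(g))$ for all $g$. Hence
\[ \sum_hw(h)u(h)\geq\frac12\sum_g\eta(g)\,w(f(g))\geq\frac N2. \]
The sum $C_3=\sum_hw(h)$ is finite, so $u(h_1)\geq N/(2C_3)$ for some $h_1$.

By \eqref{eq:gradient}, $u\geq N/(4C_3)$ on the ball of radius $1/(4C_2C_3\varepsilon)$ about $h_1$. By the growth of $H$, this ball has at least $\varepsilon^{-\kappa}/C_4$ elements. Comparing with \eqref{eq:mass}, we get $N\leq4C_1C_3C_4$. Letting $\varepsilon\to0$ shows that every fiber of $c(\cdot,x)$ has at most $4C_1C_3C_4$ elements. By Theorem~\ref{theo:dichotomy}, $c$ is not recurrent.
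\end{proof}

\begin{remark}\label{rem:surface}
{\rm Theorem~\ref{theo:recurrence} does not hold for all Poincar\'e duality groups. A map of degree one from a surface of genus two to the torus induces a non-injective homomorphism, that is, a recurrent cocycle over a point. We do not know whether the theorem holds for polycyclic groups.}
\end{remark}

To pass from quasi-isometries to bijections, we use the following tiling theorem of Downarowicz--Zhang and Kerr--Szab\'o \cite{DZ,KS}, in the form given by \cite[Theorem 10.2]{Ke}. Let an infinite finitely generated group $G$ of subexponential growth act freely on a zero-dimensional compact metrizable space $X$, and let $\varepsilon>0$. Then there are finitely many clopen sets $V_j$ and finite sets $F_j\subseteq G$ such that the sets $gV_j$, $g\in F_j$, partition $X$, and
\[ |\{g\in F_j:S_Gg\not\subseteq F_j\}|\leq\varepsilon|F_j|. \]
We call \textit{tiles} the sets $F_jv$, $v\in V_j$. The next lemma is a form of Matui's cancellation theorem for almost finite groupoids \cite{Ma}. We give the short argument needed here.

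\begin{lemma}\label{lemma:cancel}
Let $(X,\alpha,G)$ be free, and let $n\in C(X,\Z)$ be non-negative with $[n]=[1]$. There is a continuous map $a\colon X\to G$ such that $x\mapsto a(x)x$ takes each value $y$ exactly $n(y)$ times.
\end{lemma}
\begin{proof}
Write $n-1=\sum_{t\in S_G}(\beta_t\circ t^{-1}-\beta_t)$ with $\beta_t\in C(X,\Z)$. Adding constants, we may assume that the $\beta_t$ are positive. Draw $\beta_t(x)$ arrows from $x$ to $tx$. Then $n(x)-1$ is the number of arrows entering $x$ minus the number leaving it. Take a tiling with $\varepsilon=1/\max\sum_t\beta_t$, so that at most $|\mathcal T|$ arrows leave any tile $\mathcal T$.

Place a token on each point of $X$. For each arrow leaving a tile $\mathcal T$, send a different one of the original tokens of $\mathcal T$ to the tile where the arrow ends. Afterwards $\mathcal T$ holds $\sum_{y\in\mathcal T}n(y)$ tokens. Put $n(y)$ of them on each $y\in\mathcal T$, and let $a(x)x$ be the final position of the token that started at $x$. Make all the choices according to fixed orderings of $S_G$ and of the sets $F_j$. Then $a(x)$ depends only on the values at $x$ of finitely many locally constant functions, so $a$ is continuous.
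\end{proof}

\begin{theorem}\label{theo:COE}
Let $(X,\alpha,G)$ be a free minimal system. A cocycle $c\colon G\times X\to H$ is cohomologous to an orbit cocycle if and only if $\deg c=\pm[1]$. Consequently, up to conjugacy, the free $H$-systems COE to $(X,\alpha,G)$ are exactly the systems $X_c$ with $\deg c=\pm[1]$.
\end{theorem}
\begin{proof}
Let $b\colon X\to H$ be continuous and $c'(g,x)=b(gx)^{-1}c(g,x)b(x)$. The point
\[ g(x,b(x)k)=\big(gx,\,b(gx)c'(g,x)k\big) \]
lies on the graph of $b$ exactly when $c'(g,x)=k^{-1}$. So $c'$ is an orbit cocycle if and only if the graph of $b$ meets each $G$-orbit exactly once. In that case Lemma~\ref{lemma:degree}(2), applied to this graph, gives $\deg c=\pm[1]$.

Conversely, suppose that $\deg c=\pm[1]$. By Theorem~\ref{theo:recurrence}, $c$ is not recurrent. Let $D$ be given by Theorem~\ref{theo:dichotomy}, and let $n=\pr_*1_D$. Lemma~\ref{lemma:degree} gives $[n]=\pm[1]$, and integration against an invariant measure shows that the sign is $+$. Let $a$ be as in Lemma~\ref{lemma:cancel}.

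For each $y$, the sets $\{x:a(x)x=y\}$ and $D\cap\pr^{-1}(y)$ both have $n(y)$ elements. Fix enumerations of $G$ and $H$. Order the first set by the values $a(x)$ and the second by the $H$-coordinate, and match them in order. This defines a homeomorphism $j\colon X\to D$ with $\pr(j(x))=a(x)x$. Hence $a(x)^{-1}j(x)=(x,b(x))$ for a continuous map $b$. Like $D$, the graph of $b$ meets each $G$-orbit exactly once.

The last assertion follows from Lemma~\ref{lemma:orbitcocycle}.
\end{proof}

\begin{corollary}\label{coro:Zd}
Let $(X,\alpha,\Z^d)$ be a free minimal system. Up to conjugacy, the free $\Z^d$-systems COE to it are exactly the systems $X_{(c_1,\dots,c_d)}$, where the classes $[c_i]\in H^1(X,\alpha)$ satisfy
\[ [c_1]\smile\dots\smile[c_d]=\pm[1]\quad\text{in }H^d(X,\alpha). \]
\end{corollary}

Different tuples may define conjugate systems. For $d=1$, the only solutions are the classes of the homomorphisms $\pm{\rm id}$, which define the original action and its inverse.

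\section{Applications}\label{sec:applications}

We now study the centralizers and normalizers that occur in the COE class of a $\Z^d$-system. They are rigid when the first cohomology group is as small as possible. When it is large, we produce very different centralizers inside one class.

\subsection{Systems with small cohomology}
The homomorphisms $\Z^d\to\Z$ always span a subgroup of rank $d$ in $H^1(X,\alpha)$. For the odometer with scale $(G_n)$, Shapiro's lemma gives $H^1(X,\alpha)=\varinjlim{\rm Hom}(G_n,\Z)$, which has rank exactly $d$. The following result thus extends \cite[Proposition 3.11]{GP} and the case of $\Z^d$ in \cite[Corollary 3.2]{GP}.

\begin{proposition}\label{prop:rank}
Let $(X,\alpha,\Z^d)$ be a free minimal system such that $H^1(X,\alpha)$ has rank $d$. Then all the free $\Z^d$-systems COE to it have commensurable centralizers and commensurable normalizers.
\end{proposition}
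\begin{proof}
Let $c$ be an orbit cocycle. By assumption, $k\,c(g,x)=Ag+b(gx)-b(x)$ for some integer $k\geq1$, some integer matrix $A$ and some $b\in C(X,\Z^d)$. The matrix $A$ is non-singular, since $c(\cdot,x)$ is injective and $b$ is bounded. The function $\lambda(x,h)=kh-b(x)$ on $\Omega_c$ satisfies
\[ \lambda\big((g,h)\omega\big)=\lambda(\omega)+Ag-kh. \]
Let $W$ be a non-empty level set of $\lambda$. It is compact and open, its distinct translates partition $\Omega_c$, and its stabilizer $L=\{(g,h):Ag=kh\}$ acts minimally on it. Each of the two projections embeds $L$ in $\Z^d$ with finite index. Thus both $X$ and $X_c$ are induced from the $L$-system $W$: each is a finite disjoint union of translates of a copy of $W$, indexed by $\Z^d/L$.

It remains to compare $X$ with $W$, the case of $X_c$ being identical. The elements of $\No(X,\alpha)$ whose image in $\GL_d(\Z)$ preserves $L$ form a subgroup of finite index. They permute the finitely many $L$-minimal subsets of $X$, so those that also preserve $W$ form a subgroup $N$ of finite index. Restriction to $W$ embeds $N$ in the normalizer of $W$. Its image consists of the elements whose action on $L$ extends to an automorphism of $\Z^d$, so it has finite index. Finally, restriction maps $N\cap\Cent(X,\alpha)$ onto the centralizer of $W$.
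\end{proof}

\subsection{A COE class with prescribed centralizers}
Let $d\geq2$, and write $\Z_2$ for the $2$-adic integers. Fix a Toeplitz subshift $(Z,\rho,\Z^{d-1})$, with almost $1$-$1$ factor map $\pi_Z\colon Z\to\Z_2^{d-1}$, whose only automorphisms are the shifts. One is provided by \cite[Theorem 4.1]{GP} with $s=0$.

Let $(Y,T)$ be a free minimal $\Z$-system and $\theta\in C(Y,\Z)$. Let $\alpha_\theta$ be the $\Z^d$-action on $Y\times Z$ generated by ${\rm id}\times\rho$ and by
\[ S_\theta(y,z)=\big(Ty,\,\rho^{\theta(y)e_1}z\big). \]
The identity map is a COE between $\alpha_\theta$ and the product action $\alpha_0$. In particular, all these actions are free and minimal. In terms of Corollary~\ref{coro:Zd}, we have added $[\theta]$ to the second coordinate of the identity cocycle.

\begin{lemma}\label{lemma:shear}
The automorphisms of $\alpha_\theta$ are the maps $(y,z)\mapsto(\gamma y,\rho^{k(y)}z)$, where $\gamma\in\Cent(Y,T)$ and $k\in C(Y,\Z^{d-1})$ satisfy
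\begin{equation}\label{eq:shear}
k\circ T-k=(\theta\circ\gamma-\theta)\,e_1.
\end{equation}
\end{lemma}
\begin{proof}
An automorphism permutes the minimal subsets $\{y\}\times Z$ of ${\rm id}\times\rho$, and acts on each by an automorphism of $Z$. So it has the stated form, for a homeomorphism $\gamma$ and a function $k$ with closed level sets. Such a map commutes with $S_\theta$ exactly when $\gamma$ commutes with $T$ and \eqref{eq:shear} holds. By Baire's theorem, $k$ is constant on a non-empty open set. By \eqref{eq:shear} and minimality, it is then locally constant everywhere.
\end{proof}

Cortez and Petite \cite{CP} showed that every countable residually finite group embeds in the centralizer of a minimal Cantor $\Z$-system. We need to control the whole centralizer, together with its action on cohomology. As in \cite{GP}, we do so through the fibers of a semicocycle extension.

\begin{theorem}\label{theo:flexible}
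Let $d\geq2$, and let $(\Gamma_i)_{i\geq1}$ be countable residually finite groups. There are pairwise COE free minimal Cantor systems $(X,\alpha_i,\Z^d)$ such that
\[ \Cent(X,\alpha_i)\cong\Z^d\times\Gamma_i\quad\text{for every }i\geq1, \]
the first factor being the acting group.
\end{theorem}
\begin{proof}
Embed each $\Gamma_i$ in a metrizable profinite group $K_i$, and let $\Gamma_0=K_0=\{1\}$. Set $K=\prod_iK_i$, with a bi-invariant metric, and $\Lambda=\Z\times\bigoplus_i\Gamma_i\leqslant\Z\times K$. Two points of a $\Z$-system are \textit{homoclinic} if the distance between their $n$th iterates tends to $0$ as $|n|\to\infty$.

\textit{Step 1: a Morse system over $K$.} We follow Keane's construction \cite{Kea}. Take a sequence $(a_n)_{n\geq0}$ in $K$ all of whose tails are dense. Define words over $K$ by $w_0=1$ and $w_{n+1}=w_n\,(a_nw_n)$, where $aw$ is obtained by multiplying each letter of $w$ on the left by $a$. Consider the pairs $(\xi,u)\in\Z_2\times K^\Z$ such that $u_{[j,j+2^n)}\in Kw_n$ whenever $\xi+j\equiv0\bmod2^n$. They form a compact set that projects onto $\Z_2$. The group $\Z\times K$ acts freely on it: $T$ adds $1$ to $\xi$ and shifts $u$, while $K$ multiplies $u$ on the left. Let $Y_0$ be the closure of the set of pairs with $\xi\notin\Z$.

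The system $(Y_0,T)$ is minimal. Indeed, when $\xi\notin\Z$, every window of $u$ lies inside a single block $aw_n$. On the other hand, every block $bw_N$ contains $ba_kw_n$ at position $2^k$, for $n\leq k<N$. For large $N$, one of the elements $ba_k$ is close to $a$.

Moreover, $Y_0$ has no pair of distinct homoclinic points. If $(\xi,u)$ and $(\xi',u')$ are homoclinic, then $\xi=\xi'$, and $u'_ju_j^{-1}$ is constant on each block. So it is constant on $\Z$, or on each of two complementary half-lines. It tends to $1$ at both ends, hence $u=u'$.

\textit{Step 2: a semicocycle extension.} Choose points $v_i\in Y_0$, $i\geq0$, whose first coordinates are distinct modulo $\Z$. Put $D_i=K_iv_i$. The sets $\Lambda D_i$ are meager and pairwise disjoint. By freeness,
\begin{equation}\label{eq:return}
\text{for }v\in D_i\text{ and }\lambda\in\Lambda,\qquad \lambda v\in D_i\iff\lambda\in\Gamma_i.
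\end{equation}
The quotient $Y_0/K_i$ is a Cantor set. Take a strictly decreasing basis of clopen neighborhoods of the image of $D_i$, starting with the whole space, and color the successive differences cyclically. This gives a locally constant, $K_i$-invariant function
\[ f_i\colon Y_0\setminus D_i\to\{0,\dots,i+1\} \]
that takes every value in every neighborhood of every point of $D_i$. Let $Y$ be the closure of the set of points
\[ \big(v,(f_i(\lambda v))_{i\geq0,\,\lambda\in\Lambda}\big),\qquad v\in Y_0\setminus\textstyle\bigcup_i\Lambda D_i. \]
The action of $\Lambda$ extends to $Y$. Let $\pi\colon Y\to Y_0$ be the projection, and let $\theta_i\in C(Y,\Z)$ be the coordinate of index $(i,1)$. The coordinate of index $(i,\lambda)$ is then $\theta_i\circ\lambda$.

The function $\theta_i$ is $\Gamma_i$-invariant. It equals $f_i\circ\pi$ outside $\pi^{-1}(D_i)$, and it takes all its $i+2$ values on the fiber of any point of $D_i$. By \eqref{eq:return}, the fiber of $v$ therefore has $i+2$ points if $v\in\Lambda D_i$, and one point if $v$ lies in none of these sets. The one-point fibers are dense in $Y$, and they lie in every non-empty closed $T$-invariant set. So $(Y,T)$ is minimal.

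\textit{Step 3: $\Cent(Y,T)=\Lambda$.} Given $v$, $i$ and $\lambda$, there is at most one $n$ with $\lambda T^nv\in D_i$. Hence any two points in a fiber of $\pi$ are homoclinic. By Step 1, the fibers of $\pi$ are exactly the homoclinic classes. So an automorphism $\gamma$ of $Y$ induces an automorphism of $Y_0$ that preserves the cardinality of fibers. The points with two preimages form the orbit $\Lambda v_0$. The induced map thus agrees with some $\lambda\in\Lambda$ at $v_0$, and then everywhere by minimality. It follows that $\gamma=\lambda$ on the one-point fibers, hence on $Y$.

\textit{Step 4: the centralizer of $\alpha_{\theta_i}$.} Let $(\lambda,k)$ satisfy \eqref{eq:shear} for $\theta_i$. Choose distinct points $y,y'\in\pi^{-1}(v_i)$. For $\chi\in C(Y,\Z)$, the sum
\[ I(\chi)=\sum_{n\in\Z}\big(\chi(T^ny)-\chi(T^ny')\big) \]
is finite, and it vanishes when $\chi$ is a coboundary. Therefore
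\[ I(\theta_i\circ\lambda)=I(\theta_i)=\theta_i(y)-\theta_i(y')\neq0. \]
This forces $\lambda T^nv_i\in D_i$ for some $n$, that is, $\lambda T^n\in\Gamma_i$. After composing the automorphism with $S_{\theta_i}^n$, we may assume that $\lambda\in\Gamma_i$. Then $\theta_i\circ\lambda=\theta_i$, and \eqref{eq:shear} says that $k$ is constant. Conversely, every such pair satisfies \eqref{eq:shear}. By Lemma~\ref{lemma:shear}, the centralizer of $\alpha_i=\alpha_{\theta_i}$ on $X=Y\times Z$ is $\alpha_i(\Z^d)\times\Gamma_i$.
\end{proof}

\subsection{COE Toeplitz subshifts with non-commensurable centralizers}
The action $\alpha_\theta$ is usually not Toeplitz, even when $Y$ is. It is Toeplitz if, in addition, $\theta$ is a coboundary over $\Z_2$. We construct such a function whose integral class is moved by many automorphisms.

\begin{theorem}\label{theo:Toeplitz}
For every $d\geq2$ there are two COE Toeplitz $\Z^d$-subshifts, over the same odometer, such that the centralizer of the first contains an infinite torsion group and the centralizer of the second is torsion-free. Neither their centralizers nor their normalizers are commensurable.
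\end{theorem}

Let $p_0<p_1<\dots$ be the odd primes, and let $P_n=p_0\cdots p_{n-1}$, with $P_0=1$. Starting from $\ell_0=1$, define inductively
\begin{itemize}
\item $r_n=\sum_{k<n}p_k\ell_{k+1}$;
\item a multiple $q_n\geq2$ of $P_n$ such that $q_n\ell_n>2r_n$;
\item a power of two $m_n\geq8$ such that $m_np_n\geq(2p_n+4)q_n+3$, and $\ell_{n+1}=m_n\ell_n$.
\end{itemize}
Writing $\langle b\rangle=b\,0^{q_n-1}$, define $\tau_n\colon\{0,1\}^{p_n}\to\{0,1\}^{m_np_n}$ by
\[ \tau_n(b_0\cdots b_{p_n-1})=\langle b_0\rangle^4\,\langle b_1\rangle^2\cdots\langle b_{p_n-1}\rangle^2\,\langle0\rangle\,\langle1\rangle\,11\,0\cdots0. \]

Consider the odometer $\mathcal O=\varprojlim\Z/\ell_nP_n\Z=\Z_2\times\prod_n\Z/p_n\Z$. An \textit{array over} $\xi\in\mathcal O$ is a sequence of rows
\[ y_n\colon\{i\in\Z:\xi+i\equiv0\bmod\ell_n\}\to\{0,1\},\qquad n\geq0, \]
subject to the following rule. Call \textit{$n$-block} an interval $[i,i+p_n\ell_{n+1})$ with $\xi+i\equiv0\bmod p_n\ell_{n+1}$. On each $n$-block, the word read by $y_n$ must be the image under $\tau_n$ of the word read by $y_{n+1}$.

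The pairs $y=(\xi,(y_n)_n)$ form a compact set $\tilde Y$ that projects onto $\mathcal O$. Let $T$ add $1$ to $\xi$ and shift all the rows. The word $11$ occurs in $y_n$ exactly once per $n$-block, at a fixed place, and $\tau_n$ is injective. So the row $y_0$ determines $y$, and $\tilde Y$ is a subshift.

Each letter of $y_n$ is either a constant of $\tau_n$ or a copy of a letter of $y_{n+1}$. Iterating, each letter of $y_0$ is either a constant or a copy of a letter of $y_n$, in a pattern that depends only on $\xi$ modulo $\ell_nP_n$. The copies in $y_0$ of the letter $y_n(i)$ lie within distance $r_n$ of $i$. Let $w_n(\xi+i)$ be their number, so that $w_0=1$ and $w_n$ has period $\ell_nP_n$. As $P_n$ divides $q_n$, for $\zeta\equiv0\bmod p_n\ell_{n+1}$ we have
\[ w_{n+1}(\zeta)=4w_n(\zeta),\qquad w_{n+1}(\zeta+j\ell_{n+1})=2w_n(\zeta)\quad(0<j<p_n). \]
By induction, $w_n(\zeta)$ is a power of two and
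\begin{equation}\label{eq:weights}
2^n\leq w_n(\zeta)\leq4^n,\quad\text{with }w_n(\zeta)=4^n\iff\zeta\equiv0\bmod\ell_nP_n.
\end{equation}

The copies of letters of $y_n$ have density at most $4^n/\ell_n\leq2^{-n}$ in $y_0$. So almost every $\xi$ carries only one array. Hence $\tilde Y$ has a unique minimal subset $Y$, which is a Toeplitz subshift over $\mathcal O$.

Let $\delta$ be a torsion element of $\mathcal O$, say $\delta\in\bigoplus_{k<n}\Z/p_k\Z$. Let $\gamma_\delta$ replace $\xi$ by $\xi+\delta$, keep the rows $y_k$ with $k\geq n$, and recompute the lower rows from $y_n$. This is an automorphism of $\tilde Y$, so it preserves $Y$. Since $\Cent(Y,T)$ embeds in $\mathcal O$, the maps $\gamma_\delta$ are all its elements of finite order. They form a group isomorphic to $\bigoplus_n\Z/p_n\Z$.

\begin{lemma}\label{lemma:theta}
Let $\theta(y)=y_0(0)$.
\begin{enumerate}
\item There is a continuous map $\psi\colon Y\to\Z_2$ with $\psi\circ T-\psi=\theta$.
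\item For a torsion element $\delta\neq0$, the function $\theta\circ\gamma_\delta-\theta$ is not a coboundary in $C(Y,\Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\theta_n(y)=w_n(\xi)\,y_n(0)$ if $\xi\equiv0\bmod\ell_n$, and $\theta_n(y)=0$ otherwise. Thus $\theta_0=\theta$. The Birkhoff sum of $\theta_k-\theta_{k+1}$ over a $k$-block is the total weight of the three constant letters $1$ of $\tau_k$. It is a multiple of $2^k$, and it depends only on the position of the block modulo $\ell_{k+1}P_{k+1}$. A function whose sum over every $k$-block vanishes is a coboundary. So $\theta_k-\theta_{k+1}$ is cohomologous to $2^k\chi_k$, where $\chi_k$ is an integer function of $\xi$ modulo $\ell_{k+1}P_{k+1}$. Hence $\theta$ is cohomologous to
\[ \theta_n+\sum_{k<n}2^k\chi_k. \]
The first term is divisible by $2^n$. The sum of $2^k\chi_k$ over $\Z/\ell_nP_n\Z$ is divisible by $2^k\ell_n/\ell_{k+1}$, hence by $2^{n-1}$. So $\theta$ is a coboundary modulo $2^{n-1}$, for every $n\geq1$. Normalize the transfer functions to vanish at a common point. By minimality they are then compatible, and they define $\psi$.

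(2) Let $n$ be so large that $\delta\in\bigoplus_{k<n}\Z/p_k\Z$. The integers $p_n\ell_{n+1}$ and $P_n$ are coprime, so every array has an $n$-block starting at some $i$ with $\xi+i\equiv0\bmod\ell_nP_n$. Shift to the origin the first letter of the constant factor $\langle1\rangle$, respectively $\langle0\rangle$, of this block. We get points $y,y'\in Y$ whose odometer coordinates are $0$ modulo $\ell_nP_n$. They satisfy $y_n(0)=1$ and $y'_n(0)=0$, and their $n$th rows agree at the other positions of $[-2r_n,2r_n]$.

On $[-r_n,r_n]$, the rows $y_0$ and $y'_0$ thus differ exactly at the copies of the central letter. So the Birkhoff sums of $\theta$ over this interval, at $y$ and at $y'$, differ by $w_n(0)=4^n$. For the same reason, those of $\theta\circ\gamma_\delta$ differ by $w_n(\delta)$, which is at most $4^n/2$ by \eqref{eq:weights}. Letting $n\to\infty$, we see that the Birkhoff sums of $\theta\circ\gamma_\delta-\theta$ are unbounded.
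\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Toeplitz}]
Consider the COE actions $\alpha_0$ and $\alpha_\theta$ on $Y\times Z$. Both are expansive: points with different first coordinates are separated by the powers of the first generator, and the others by ${\rm id}\times\rho$. By Lemma~\ref{lemma:theta}(1), the maps
\[ (y,z)\mapsto(\xi,\pi_Z(z))\quad\text{and}\quad(y,z)\mapsto\big(\xi,\pi_Z(z)-\psi(y)e_1\big) \]
are almost $1$-$1$ factor maps from $\alpha_0$ and $\alpha_\theta$, respectively, onto the odometer $\mathcal O\times\Z_2^{d-1}$. So both systems are Toeplitz subshifts.

The centralizer of $\alpha_0$ contains the infinite torsion group formed by the maps $\gamma_\delta\times{\rm id}$. Now take an automorphism of $\alpha_\theta$ of finite order, given by a pair $(\gamma,k)$ as in Lemma~\ref{lemma:shear}. Then $\gamma=\gamma_\delta$ for some $\delta$, and $\delta=0$ by \eqref{eq:shear} and Lemma~\ref{lemma:theta}(2). Hence $k$ is constant, and $k=0$ because $\rho$ is free. So the centralizer of $\alpha_\theta$ is torsion-free.

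Since $\GL_d(\Z)$ is virtually torsion-free, so is the normalizer of $\alpha_\theta$. A group containing an infinite torsion subgroup is not commensurable with a virtually torsion-free group, which gives the last assertion.
\end{proof}

\end{document}
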